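\documentclass[12pt, letterpaper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\title[Quantum ergodicity of Riemann moduli spaces]{A short proof of quantum ergodicity\\ for Riemann moduli spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb R}
\newcommand{\lap}{\Delta}
\newcommand{\WP}{\mathrm{WP}}
\newcommand{\orb}{\mathrm{orb}}
\newcommand{\Mod}{\mathcal{M}_{\gamma,n}}
\newcommand{\B}{\mathcal B}
\newcommand{\Hs}{\mathcal H}
\newcommand{\T}{\mathcal T}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\supp}{supp}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Baskin, Gell-Redman, and Han on
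quantum ergodicity for singular spaces, including the Riemann moduli
spaces with the Weil--Petersson metric. It rests on Plancherel's theorem
and one commutator with the Laplacian, and needs no assumption on the
structure of the singular set.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This note gives a short proof of the quantum ergodicity theorem of
Baskin--Gell-Redman--Han \cite{BGH} for incomplete Riemannian manifolds.
The motivating example is the moduli space $\Mod$ of genus $\gamma$
Riemann surfaces with $n$ marked points, with its Weil--Petersson metric
$g_\WP$.

For a Riemannian manifold $M$, we write $\Psi^m_c(M)$ for the classical
pseudodifferential operators of order $m$ whose Schwartz kernels have
compact support in $M\times M$, and $\sigma_m$ for the principal symbol.
When $M$ has finite volume, $\mu$ denotes the Liouville probability
measure on $S^*M$. Eigenfunctions are listed in order of nondecreasing
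eigenvalue.

\begin{theorem}[{\cite[Theorem 1.1]{BGH}}]\label{thm:moduli}
Let $3\gamma+n\ge4$ and let $M$ be the regular part of the orbifold
$\Mod$. Every orthonormal eigenbasis $\{\phi_j\}$ of the self-adjoint
Weil--Petersson Laplacian of \cite{JMMV} has a subsequence
$\{\phi_{j_k}\}$ of density one such that
\begin{equation}\label{eq:QE}
\lim_{k\to\infty}\langle A\phi_{j_k},\phi_{j_k}\rangle
=\int_{S^*M}\sigma_0(A)\,d\mu
\end{equation}
for every $A\in\Psi^0_c(M)$.
\end{theorem}

The extension to operators whose support meets the orbifold locus is
Theorem~\ref{thm:orb} below.

On closed manifolds, quantum ergodicity is due to \v Snirel'man
\cite{Sn}, Zelditch \cite{Ze}, and Colin de Verdi\`ere \cite{CdV}. For
ergodic billiards it is due to G\'erard--Leichtnam \cite{GL} and
Zelditch--Zworski \cite{ZZ}; see \cite{No} for a recent account. The
proof in \cite{BGH} adapts that of \cite{ZZ}. It uses the heat kernel to
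show that $\sqrt\lap$ is pseudodifferential in the interior, proves an
Egorov theorem modulo compact operators, and cuts observables away from
the geodesics that approach the singular set within a given time. It
also relies on a local Weyl law obtained from the short time wave kernel.
The proof below uses none of these constructions.

As in \cite{BGH}, Theorem~\ref{thm:moduli} is a case of a general
result. Let $(M,g)$ be a $d$-dimensional Riemannian manifold without
boundary, not necessarily complete. Let $\Phi_t$ be its geodesic flow on
$S^*M$, and let $X$ be the vector field generating $\Phi_t$. We assume
the following.
\begin{enumerate}
\item[(A1)] $M$ has finite volume.
\item[(A2)] $\lap$ is a self-adjoint extension of the positive Laplacian
on $C_c^\infty(M)$, and has discrete spectrum
$E_1\le E_2\le\cdots\to\infty$.
\item[(A3)] The counting function $N(\Lambda)=\#\{j:E_j\le\Lambda^2\}$
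satisfies
\[
\limsup_{\Lambda\to\infty}\,(2\pi/\Lambda)^dN(\Lambda)\le\omega_d\Vol(M),
\]
where $\omega_d$ is the volume of the unit ball of $\R^d$.
\item[(A4)] For $\mu$-almost every $q\in S^*M$, the trajectory
$\Phi_t(q)$ exists for all $t\in\R$.
\item[(A5)] The almost everywhere defined flow $\Phi_t$ is ergodic with
respect to $\mu$.
\end{enumerate}

\begin{theorem}\label{thm:main}
Under \textup{(A1)--(A5)}, every orthonormal eigenbasis $\{\phi_j\}$ of
$\lap$ has a subsequence of density one along which \eqref{eq:QE} holds
for every $A\in\Psi^0_c(M)$.
\end{theorem}

This contains the main theorem \cite[Theorem 1.2]{BGH}, which assumes the
full Weyl law in (A3) and also requires a compactification of $M$ with
three structural properties. In particular, it applies wherever that
theorem does; see \cite[Section 5]{BGH} for hyperbolic cone surfaces.

The proof has two ingredients. First, after discarding a null set, $M$ is
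a single coordinate patch. There Plancherel's theorem identifies
$N(\Lambda)$ with the squared $L^2$ norm of the symbol of the spectral
projector, and (A3) forces the rescaled symbol to converge to the
indicator function of the unit ball bundle. This gives the local Weyl
law. Second, ergodicity makes the functions $Xb$, with
$b\in C_c^\infty(S^*M)$, dense among the $L^2$ functions of mean zero.
Each $Xb$ is the symbol of a commutator with $\lap$, and the diagonal
matrix elements of such a commutator vanish. Since $b$ is compactly
supported, no analysis near the singular set is needed.

Both ingredients have antecedents. Pairing eigenfunctions with plane
waves and applying Plancherel's theorem is the method of Berezin
\cite{Be}, Li--Yau \cite{LY}, and Kr\"oger \cite{Kr} for eigenvalue
bounds on Euclidean domains. For related coherent state proofs of Weyl
laws see \cite[Chapter 12]{LL}, and for phase space convergence of
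spectral projectors of Schr\"odinger operators see \cite{CL}.
G\'erard--Leichtnam \cite{GL} work with invariant limit measures in place
of time averages of operators, and Colin de
Verdi\`ere--Hillairet--Tr\'elat \cite[Section 1]{CHT} point out that a
commutator identity can replace Egorov's theorem. The density of the
functions $Xb$ is a version of the coboundary argument in F.~Riesz's
proof of the mean ergodic theorem. Our contribution is to arrange these
ideas so that they apply directly to an incomplete manifold.

\section{Preliminaries}\label{sec:prelim}

We identify functions on $S^*M$ with functions on $T^*M\setminus0$ that
are homogeneous of degree zero. Let $C$ be a bounded operator on $L^2(M)$
and $c$ a bounded continuous function on $S^*M$. We say that $C$
\emph{has symbol} $c$ if
\begin{equation}\label{eq:symbol}
\big\|C(e^{i\Lambda\psi}u)-c(\cdot,d\psi)\,e^{i\Lambda\psi}u\big\|_{L^2(M)}
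\to0\quad\text{as }\Lambda\to\infty
\end{equation}
whenever $u\in C_c^\infty(M)$ and $\psi$ is a real smooth function,
defined near $\supp u$, with $d\psi\ne0$. Such operators form a vector
space, and the identity has symbol $1$.

We use three basic facts about pseudodifferential operators, valid on any
Riemannian manifold; see \cite{H1}, \cite[Sections 2.1--2.2]{H2}, and
\cite[Section 18.1]{H3}.
\begin{enumerate}
\item[(P1)] Every $A\in\Psi_c^0(M)$ is bounded on $L^2(M)$ and has symbol
$\sigma_0(A)$ in the sense of \eqref{eq:symbol}.
\item[(P2)] For $b\in C_c^\infty(S^*M)$ there is $Q\in\Psi_c^{-1}(M)$
with $\sigma_{-1}(Q)=b/(2|\xi|_g)$. The commutator $i[\lap,Q]$ lies in
$\Psi^0_c(M)$, and its principal symbol is the Poisson bracket
$\{|\xi|_g^2,\sigma_{-1}(Q)\}=\{|\xi|_g,b\}=Xb$.
\item[(P3)] If $A\in\Psi_c^0(M)$ and $r>\sup|\sigma_0(A)|$, then $A$ is
the sum of a compact operator and an operator of norm at most $r$. Hence,
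for any orthonormal sequence $\{u_j\}$,
\begin{equation}\label{eq:ess}
\limsup_{j\to\infty}|\langle Au_j,u_j\rangle|\le\sup|\sigma_0(A)|.
\end{equation}
\end{enumerate}

We begin by choosing coordinates.

\begin{lemma}\label{lem:chart}
Some open subset of $M$ of full measure is diffeomorphic to an open set
$\Omega\subset\R^d$, possibly disconnected, by a map taking Riemannian
measure to Lebesgue measure.
\end{lemma}

\begin{proof}
In a coordinate cube, replacing $x_1$ by
$\int_0^{x_1}\sqrt{\det g(t,x_2,\dots,x_d)}\,dt$ gives a chart in which
the Riemannian measure is Lebesgue measure. Cover $M$ by countably many
open balls $D_1,D_2,\dots$, each relatively compact in such a chart. The
open sets $D_k\setminus\bigcup_{i<k}\overline{D_i}$ are disjoint and
cover $M$ outside the null set $\bigcup_k\partial D_k$. Their coordinate
images are bounded, so we can make them disjoint by translations.
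\end{proof}

We now identify $L^2(M)$ with $L^2(\Omega)$ and put
\[
\Hs=L^2(\Omega\times\R^d,dx\,d\xi),\qquad
\B=\{(x,\xi)\in\Omega\times\R^d:|\xi|_{g(x)}<1\}.
\]
The set $\B$ is open and has measure $|\B|=\omega_d\Vol(M)$. The mean
over $\B$ of a bounded function on $S^*M$ is its integral against $\mu$.

By (A1), the plane waves $e_\xi(x)=e^{ix\cdot\xi}$ belong to $L^2(M)$.
Let $\Pi_\Lambda$ be the orthogonal projection onto the span of
$\phi_1,\dots,\phi_{N(\Lambda)}$. Its rescaled symbol is
\[
G_\Lambda(\cdot,\xi)=e_{-\Lambda\xi}\,\Pi_\Lambda e_{\Lambda\xi}
=e_{-\Lambda\xi}\sum_{j\le N(\Lambda)}
\overline{\widehat\phi_j(\Lambda\xi)}\,\phi_j,
\qquad
\widehat\phi_j(\xi)=\int_\Omega e^{-ix\cdot\xi}\phi_j(x)\,dx.
\]
For a bounded operator $C$ on $L^2(M)$, define $C_\Lambda$ on $\Hs$ by
\[
(C_\Lambda u)(\cdot,\xi)=e_{-\Lambda\xi}\,C\big(e_{\Lambda\xi}\,u(\cdot,\xi)\big),
\]
so that $\|C_\Lambda\|\le\|C\|$. By Plancherel's theorem, the
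$\widehat\phi_j$ are orthogonal in $L^2(\R^d)$ with squared norm
$(2\pi)^d$. Therefore
\begin{equation}\label{eq:planch}
\|C_\Lambda G_\Lambda\|_\Hs^2
=(2\pi/\Lambda)^d\sum_{j\le N(\Lambda)}\|C\phi_j\|^2,
\qquad
\|G_\Lambda\|_\Hs^2=(2\pi/\Lambda)^dN(\Lambda).
\end{equation}

\begin{lemma}\label{lem:proj}
Under \textup{(A1)--(A3)}, $G_\Lambda\to\one_\B$ in $\Hs$ as
$\Lambda\to\infty$. In particular, $(2\pi/\Lambda)^dN(\Lambda)\to|\B|$.
\end{lemma}

\begin{proof}
Let $u\in C_c^\infty(\B)$, fix $\xi$, and write $u_\xi=u(\cdot,\xi)$. The
function $e_{\Lambda\xi}u_\xi$ lies in $C_c^\infty(M)$, and hence in the
domain of $\lap^m$ for every $m\ge1$. Since $E_j>\Lambda^2$ for
$j>N(\Lambda)$, the Leibniz rule gives
\[
\big\|(I-\Pi_\Lambda)(e_{\Lambda\xi}u_\xi)\big\|
\le\Lambda^{-2m}\big\|\lap^m(e_{\Lambda\xi}u_\xi)\big\|
=\big\||\xi|_g^{2m}u_\xi\big\|+O_{m,\xi,u}(\Lambda^{-1}).
\]
On the support of $u_\xi$ we have $|\xi|_g<1$. Letting $\Lambda\to\infty$
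and then $m\to\infty$, we see that the left side tends to zero. It is
also at most $\|u_\xi\|$, so dominated convergence gives
\[
\langle\one_\B-G_\Lambda,u\rangle_\Hs
=\int_{\R^d}\big\langle e_{\Lambda\xi},
(I-\Pi_\Lambda)(e_{\Lambda\xi}u_\xi)\big\rangle\,d\xi\to0.
\]

By \eqref{eq:planch} and (A3), $\limsup\|G_\Lambda\|_\Hs^2\le|\B|$. Since
$C_c^\infty(\B)$ is dense in $L^2(\B)$, the last limit therefore also
holds for $u=\one_\B$; that is,
$\langle G_\Lambda,\one_\B\rangle_\Hs\to|\B|$. Thus
\[
\limsup_{\Lambda\to\infty}\|G_\Lambda-\one_\B\|_\Hs^2
\le|\B|-2|\B|+|\B|=0.\qedhere
\]
\end{proof}

\begin{cor}[Local Weyl law]\label{cor:weyl}
Under \textup{(A1)--(A3)}, if $C$ has symbol $c$, then
\[
\lim_{\Lambda\to\infty}\frac1{N(\Lambda)}\sum_{j\le N(\Lambda)}\|C\phi_j\|^2
=\int_{S^*M}|c|^2\,d\mu.
\]
\end{cor}

\begin{proof}
For $u\in C_c^\infty(\Omega\times\R^d)$, apply \eqref{eq:symbol} with
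$\psi=x\cdot\xi$ for each $\xi\ne0$. Dominated convergence in $\xi$ gives
$C_\Lambda u\to cu$ in $\Hs$. As $\|C_\Lambda\|\le\|C\|$, the same holds
for all $u\in\Hs$, and Lemma~\ref{lem:proj} gives
$C_\Lambda G_\Lambda\to c\one_\B$. By \eqref{eq:planch}, the average in
the statement equals
$\|C_\Lambda G_\Lambda\|_\Hs^2/\|G_\Lambda\|_\Hs^2$, which tends to
$|\B|^{-1}\int_\B|c|^2\,dx\,d\xi$.
\end{proof}

The dynamical assumptions enter only through the next lemma.

\begin{lemma}\label{lem:cob}
Under \textup{(A1)}, \textup{(A4)}, and \textup{(A5)}, every function of
mean zero in $L^2(S^*M,\mu)$ lies in the closure of
$\{Xb:b\in C_c^\infty(S^*M)\}$.
\end{lemma}

\begin{proof}
It suffices to show that any $f\in L^2(S^*M,\mu)$ orthogonal to every
$Xb$ is constant. Fix $t>0$ and let $O_t$ be the open set of points whose
trajectories exist on $[0,t]$. For $b\in C_c^\infty(O_t)$ and
$0\le s\le t$, let $b_s=b\circ\Phi_{-s}$ on $\Phi_s(O_t)$, extended by
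zero. These functions depend smoothly on $s$, are supported in the
compact set $\bigcup_{0\le s\le t}\Phi_s(\supp b)$, and satisfy
$\partial_sb_s=-Xb_s$. Hence $\langle f,b_s\rangle$ is independent of
$s$. Because the flow preserves $\mu$,
\[
\langle f,b\rangle=\langle f,b_t\rangle=\langle f\circ\Phi_t,b\rangle.
\]
Thus $f\circ\Phi_t=f$ almost everywhere on $O_t$, which has full measure
by (A4). Since $t$ was arbitrary, $f$ is constant by (A5).
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

We first show that the quantum variance vanishes.

\begin{theorem}\label{thm:var}
Assume \textup{(A1)--(A5)}. If $A$ has symbol $a$ and
$\alpha=\int_{S^*M}a\,d\mu$, then
\[
\lim_{\Lambda\to\infty}\frac1{N(\Lambda)}\sum_{j\le N(\Lambda)}
|\langle A\phi_j,\phi_j\rangle-\alpha|^2=0.
\]
\end{theorem}

\begin{proof}
Let $b\in C_c^\infty(S^*M)$, take $Q$ as in (P2), and put $K=i[\lap,Q]$.
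By interior elliptic regularity $\phi_j$ is smooth, so $Q\phi_j$ belongs
to $C_c^\infty(M)$ and hence to the domain of $\lap$. Self-adjointness
gives
\[
\langle K\phi_j,\phi_j\rangle=i\langle(\lap-E_j)Q\phi_j,\phi_j\rangle=0,
\]
and so
\[
|\langle A\phi_j,\phi_j\rangle-\alpha|
=|\langle(A-\alpha-K)\phi_j,\phi_j\rangle|\le\|(A-\alpha-K)\phi_j\|.
\]
By (P1) and (P2), $A-\alpha-K$ has symbol $a-\alpha-Xb$.
Corollary~\ref{cor:weyl} now yields
\[
\limsup_{\Lambda\to\infty}\frac1{N(\Lambda)}\sum_{j\le N(\Lambda)}
|\langle A\phi_j,\phi_j\rangle-\alpha|^2
\le\int_{S^*M}|a-\alpha-Xb|^2\,d\mu.
\]
By Lemma~\ref{lem:cob}, the infimum of the right side over $b$ is zero.
\end{proof}

What remains is the usual extraction of a subsequence.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $A\in\Psi^0_c(M)$ put
$r_j(A)=\langle A\phi_j,\phi_j\rangle-\int\sigma_0(A)\,d\mu$. The
principal symbols of these operators lie in the separable space
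$C_0(S^*M)$, so we may choose $A_1,A_2,\ldots\in\Psi^0_c(M)$ whose
symbols are uniformly dense among them. Set
\[
\delta_j=\sum_{\ell\ge1}2^{-\ell}\min\{1,|r_j(A_\ell)|^2\}.
\]
By (P1) and Theorem~\ref{thm:var}, $J^{-1}\sum_{j\le J}\delta_j\to0$
along $J=N(\Lambda)$. Lemma~\ref{lem:proj} gives
$N(\Lambda+1)/N(\Lambda)\to1$, so this holds along all integers $J$. A
bounded nonnegative sequence whose Ces\`aro means tend to zero converges
to zero along a subsequence $\{j_k\}$ of density one; this is the
Koopman--von Neumann lemma \cite[Chapter 2, Lemma 6.2]{Pe}. Thus
$r_{j_k}(A_\ell)\to0$ for every $\ell$. For arbitrary $A\in\Psi_c^0(M)$,
\eqref{eq:ess} then gives
\[
\limsup_{k\to\infty}|r_{j_k}(A)|\le
2\inf_\ell\,\sup|\sigma_0(A)-\sigma_0(A_\ell)|=0.\qedhere
\]
\end{proof}

\section{Moduli spaces and the Weil--Petersson metric}\label{sec:moduli}

We now check (A1)--(A5) for moduli space, using the same geometric
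results as \cite[Section 4]{BGH}. Let $3\gamma+n\ge4$ and write
$\Mod=\T/\Gamma$, where $\T$ is Teichm\"uller space and $\Gamma$ is the
mapping class group modulo the finite subgroup that acts trivially. The
group $\Gamma$ acts properly by holomorphic isometries of $g_\WP$. The
set $Z\subset\T$ of points with nontrivial stabilizer is a locally finite
union of proper complex submanifolds, and the regular part of $\Mod$ is
$M=(\T\setminus Z)/\Gamma$. We quote two results.
\begin{enumerate}
\item The Weil--Petersson volume of $\Mod$ is finite. The geodesic flow
is defined for all time almost everywhere on $S^*\T$ (Wolpert \cite{Wo}),
and it is ergodic on $S^*\T/\Gamma$ (Burns--Masur--Wilkinson
\cite[Theorem 1 and Section 6]{BMW}).
\item The Laplacian is essentially self-adjoint on the compactly
supported functions on $\Mod$ that are smooth in the orbifold sense. Its
closure has discrete spectrum, and
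$(2\pi/\Lambda)^dN(\Lambda)\to\omega_d\Vol(\Mod)$ with $d=6\gamma-6+2n$
(Ji--Mazzeo--M\"uller--Vasy \cite{JMMV}). Theorem 1 of \cite{JMMV} states
this for $n=0$. The proof there treats crossing cusp-edge metrics, a
class that includes $g_\WP$ for all $n$; see \cite[Section 4]{BGH}.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:moduli}]
The set $Z$ is null and the core in (2) contains $C_c^\infty(M)$, so
(A1)--(A3) hold. The unit covectors based on $Z$ form a countable union
of submanifolds of $S^*\T$ of codimension at least two. The trajectories
through them therefore fill a null set. Together with (1), this gives
(A4) and (A5) on $M$, and Theorem~\ref{thm:main} applies.
\end{proof}

\subsection{Operators at the orbifold points}
Fix a torsion-free normal subgroup $\Gamma'\subset\Gamma$ of finite
index, such as a level $k$ subgroup with $k\ge3$. Then $M'=\T/\Gamma'$ is
a manifold, and $\Mod$ is its quotient by the finite group
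$F=\Gamma/\Gamma'$. Let $\pi\colon M'\to\Mod$ be the projection. The map
$|F|^{-1/2}\pi^*$ identifies $L^2(M)$ isometrically with the
$F$-invariant functions in $L^2(M')$. Following \cite{BGH}, let
$\Psi^0_{0,\orb}(\Mod)$ consist of the operators in $\Psi^0_c(M')$ that
commute with $F$. They act on $L^2(M)$ by restriction, and their
principal symbols descend to $S^*M$.

\begin{theorem}[{\cite[Theorem 4.1]{BGH}}]\label{thm:orb}
In Theorem~\ref{thm:moduli}, the subsequence can be chosen so that
\eqref{eq:QE} holds for every $A\in\Psi^0_{0,\orb}(\Mod)$.
\end{theorem}

\begin{proof}
Over $M$, the map $\pi$ is a finite Riemannian covering. If $u$ and
$\psi$ are as in \eqref{eq:symbol}, then $\pi^*u$ and $\pi^*\psi$ satisfy
the same conditions on $M'$. Thus (P1) on $M'$ shows that each
$A\in\Psi^0_{0,\orb}(\Mod)$ has symbol $\sigma_0(A)$ as an operator on
$L^2(M)$, and Theorem~\ref{thm:var} applies to it. These symbols lie in
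the separable space $C_0(S^*M')$, and \eqref{eq:ess} holds on $M'$ for
the orthonormal sequence $|F|^{-1/2}\pi^*\phi_j$. The extraction in
Section~\ref{sec:proof} uses nothing else, so it applies to
$\Psi^0_{0,\orb}(\Mod)$.
\end{proof}

\begin{rmk}
The cover $M'$ serves here only to describe the operators. No information
about its spectrum is needed.
\end{rmk}

\end{document}
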